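\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage[T5,T1]{fontenc}
\usepackage{amsmath,amssymb,thmtools,thm-restate}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\bef}[2]{#1[{\le}#2]}
\newcommand{\aft}[2]{#1[{>}#2]}
\newcommand{\Nguyen}{{\fontencoding{T5}\selectfont Nguy\~{\^e}n}}

\begin{document}

\title[Regular tree-to-string functions on a stack]{Regular tree-to-string
  functions on a stack:\\ one-way definability and determinization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is decidable whether a regular (MSO-definable) function from
nested words to strings can be computed by a visibly pushdown transducer, and
whether it can be computed by a deterministic one. In particular,
determinizability of functional visibly pushdown transducers is decidable, which
extends Choffrut's theorem from words to nested words. The transducers can be
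constructed when they exist.

Our starting point is the description, due to \Nguyen, No\^us and Pradic, of a
linear function on string registers as a finite shape together with a tuple of
strings. We deduce from it that two implementations of one function can differ
by an unbounded amount in the timing of their output only within periodic
segments. Both problems then reduce to the boundedness of effectively semilinear
sets.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about programs that turn a tree into a string while reading the
tree once, as a stream of opening and closing tags. Section~\ref{sec:questions}
presents two decision problems about such programs, assuming no background in
transducers, and states our theorems. The remainder of the introduction:
\begin{itemize}
\item places these theorems among earlier definability results
  (Section~\ref{sec:earlier});
\item explains the idea, taken from the semantics of the linear
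  $\lambda$-calculus, on which the proofs rest (Section~\ref{sec:idea}).
\end{itemize}

\subsection{When is a stack enough?}
\label{sec:questions}

\subsubsection{Registers and stacks}

A tree can be written as a \emph{well-nested word}, in which each opening tag,
or \emph{call}, is matched by a closing tag, or \emph{return}. The
\emph{regular functions} from such words to strings are those definable in
monadic second-order logic (MSO). They are also the functions computed by
streaming tree transducers~\cite{AD17} and by single-use two-way visibly
pushdown transducers~\cite{DFRT16}. Over ranked trees, they are the functions
definable in a linear $\lambda$-calculus with additives~\cite{NNP20}.

These models either read the input several times or keep long pieces of output
in registers. A \emph{visibly pushdown transducer} (VPT)~\cite{RS08,FRRST18}
does neither. It reads its input from left to right, pushes a symbol from a
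finite alphabet at each call, pops one at each return, and prints as it goes. A
VPT may be nondeterministic. It is \emph{functional} if each input has at most
one output. Our first result concerns the removal of registers.

\begin{restatable}{thm}{oneway}\label{thm:oneway}
Given a regular function $f$ from well-nested words to strings, one can decide
whether some functional VPT computes $f$, and if so construct an unambiguous
one.
\end{restatable}

\subsubsection{Determinism}

A nondeterministic VPT prints on the strength of guesses about the future, so it
is not yet a streaming algorithm. Removing these guesses is more delicate than
over words, because the stack lets a transducer move an unbounded amount of
output between calls and returns.

\begin{exa}\label{ex:three}
Let $c$ be a call and $r$ a return. For $\sigma\in\{a,b\}$, put
\[ f_1(c^n\sigma r^n)=\sigma^n,\qquad f_2(c^n\sigma r^n)=\sigma^n\#\sigma^n,
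\qquad f_3(c^n a r^n)=a^n\#a^n,\quad f_3(c^n b r^n)=a^{2n}. \]
All three functions are computed by VPTs that guess the middle letter. A
deterministic VPT computes $f_1$ by printing only on returns. One computes $f_3$
by printing an $a$ on every call. None computes $f_2$
(Example~\ref{ex:again}).
\end{exa}

\begin{restatable}{thm}{determ}\label{thm:det}
Given a regular function $f$ from well-nested words to strings, one can decide
whether some deterministic VPT computes $f$, and if so construct one. In
particular, it is decidable whether a functional VPT is equivalent to a
deterministic VPT.
\end{restatable}

\subsection{Earlier definability results}
\label{sec:earlier}

Without calls and returns, both theorems are known. Choffrut~\cite{Cho77}
characterized the determinizable word transducers by a decidable twinning
property. Filiot, Gauwin, Reynier and Servais~\cite{FGRS13} showed that one can
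decide whether a two-way word transducer has a one-way equivalent. Baschenis,
Gauwin, Muscholl and Puppis~\cite{BGMP18} then gave an elementary procedure,
based on the principle that output produced in the wrong order must be periodic.

For VPTs, functionality and the equivalence of functional transducers are
decidable~\cite{FRRST18}. The work closest to Theorem~\ref{thm:det}
is~\cite{FGRS19}, which lifts the twinning property to nested words in two ways.
One version characterizes evaluation with memory bounded in terms of the height
of the input. The other defines a class that \emph{strictly} contains the
determinizable VPTs. To our knowledge, determinizability itself has remained
open, as has the problem of Theorem~\ref{thm:oneway}. Moving output across
periodic languages is also the basis of the normal forms of~\cite{LLNST11},
which concern transducers that are already deterministic.

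\subsection{From function spaces to replacements}
\label{sec:idea}

The central step of~\cite{NNP20} is a construction of function spaces for string
and tree registers. A copyless update is determined by a \emph{shape}, which
ranges over a finite set and says which registers go where, and by the boundedly
many constant pieces in between. Hence a function on registers can itself be
stored in registers. That paper uses this to evaluate linear $\lambda$-terms,
and to determinize transducers that keep one value for each possible future. The
transducers it produces still have registers.

We use the same description to decide when registers can be dispensed with. A
region of the input acts on the rest of the computation as such a function. If
we replace the region by another with the same shape, the output changes only in
boundedly many pieces. The possible lengths of these pieces form a semilinear
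set. So whenever a signed sum of these lengths is large, some replacement
changes it by a \emph{bounded but nonzero} amount. Such a shift makes a segment
of the output overlap itself, and the segment must then be periodic. We express
shapes by MSO types, so no category theory is needed.

Three further ideas are borrowed. Lemma~\ref{lem:weight} is a nested-word
analogue of the theorem of Filiot, Jecker, L\"oding and Winter~\cite{FJLW23}
that equivalent streaming string transducers have bounded delay at the ends of
periodic blocks. Searching for a mismatch between two outputs through Parikh
images follows Engelfriet and Maneth~\cite{EM06}.
Lemma~\ref{lem:counting}(2) is Johnson's reweighting of shortest
paths~\cite{Joh77}, applied to tree automata.

\section{Preliminaries}

\subsection{Notation \& elementary definitions}

The $i$-th letter of a word $y$ is $y[i]$. The word is \emph{$\Pi$-periodic} if
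$y[i]=y[i+\Pi]$ whenever both sides are defined. For integer quantities that
depend on an input and on some of its positions, $\alpha\lesssim\beta$ means
that $\alpha-\beta$ is bounded above by a constant depending only on the
transducers involved. We write $\alpha\approx\beta$ if this holds in both
directions.

The input alphabet is partitioned into \emph{calls}, \emph{returns} and
\emph{internal} letters. \emph{Well-nested words} are generated from the empty
word and the internal letters by concatenation and by $w\mapsto cwr$, for a call
$c$ and a return $r$. A \emph{factor} of a well-nested word always means an
interval of positions that carries a well-nested word. Intervals of the output
are called \emph{segments}.

A \emph{time} of $x$ is an integer $t\in\{0,\dots,|x|\}$. The prefix of length
$t$ decomposes uniquely as
\begin{equation}\label{eq:prefix}
 w_0\,c_1\,w_1\cdots c_h\,w_h
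\end{equation}
with the $w_i$ well-nested and the $c_i$ pending calls. We put
$u_i=w_0c_1\cdots w_{i-1}c_i$, with $u_0$ empty. The \emph{levels} at time $t$
are $X_0=x$ and, for $1\le i\le h$, the factor $X_i$ strictly between $c_i$ and
its matching return $r_i$. This notation is used throughout.

\subsection{Transducer models over nested words}

MSO formulas are evaluated on the positions of a word, with their order, labels
and matching relation. We use the following results of Alur and
Madhusudan~\cite{AM09}, all effective. A language is MSO-definable if and only if
a visibly pushdown automaton accepts it. These automata can be determinized,
also on words with pending calls. Their languages are context-free, and are
closed under Boolean operations, renaming and taking prefixes.

\begin{defi}
A \emph{presentation} $F$ with $k$ copies consists of an MSO sentence defining a
domain of well-nested words, and of formulas that, on each $x$ in the domain,
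select a set of pairs $(i,\kappa)\in\{1,\dots,|x|\}\times\{1,\dots,k\}$, label
them with output symbols and order them linearly. The resulting string is
$f(x)$. A partial function $f$ is \emph{regular} if it has a presentation.

The selected pairs are the \emph{letters} of the output. The \emph{origin} of
$(i,\kappa)$ is $i$, and its \emph{index} is its rank in the order. The
\emph{letters of} a set $X$ of input positions are those with origin in $X$. We
write $\ell(X)$ for their number, $\bef{X}{d}$ for the number of those with
index at most $d$, and $\aft{X}{d}=\ell(X)-\bef{X}{d}$. A superscript indicates
the presentation when necessary.
\end{defi}

We assume that the empty word is not in $\dom(f)$. This changes the answer to
neither of our problems.

\begin{defi}
A \emph{VPT} has finitely many states, some initial and some final, and a finite
stack alphabet. A transition reads one letter and prints a string. It pushes one
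symbol if the letter is a call, pops one if it is a return, and ignores the
stack otherwise. A run on a well-nested word is accepting if it leads from an
initial state to a final state. The final state then prints a last string.

The VPT is \emph{unambiguous} if each word has at most one accepting run. It is
\emph{deterministic} if it has one initial state and at most one transition
applies in any configuration to any letter.
\end{defi}

A functional VPT yields a presentation. Select the lexicographically least
accepting run, which is MSO-definable, and let the origin of a letter be the
position at which it is printed. The last string is attributed to the last
position. In such a presentation, origins are nondecreasing along the output.

\subsection{Counting with MSO}

An \emph{instance} is a nonempty well-nested word with a fixed number of marks,
which designate positions, times, factors or output letters. \emph{Definable}
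means MSO-definable on instances. A function with finitely many values is
definable if each of its level sets is.

\begin{defi}
An integer function on a definable set of instances is \emph{additive} if it is
an integer linear combination of functions of the form ``number of positions
satisfying a given formula''. The formulas may refer to the marks.
\end{defi}

Indices of marked letters are additive, as are $\ell(X)$ and $\bef{X}{d}$.
Additive functions are closed under sums and definable case distinctions. The
sum of a bounded definable integer over a definable set of positions is
additive.

\begin{lem}\label{lem:counting}
The following statements hold effectively.
\begin{enumerate}
\item The image of a definable set under a tuple of additive functions is
  semilinear.
\item If an additive function $g$ is bounded below, or bounded above, on a
  definable set, then on that set each of the conditions $g=n$, $g\ge n$ and
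  $g\le n$ is definable. Congruence conditions on $g$ are always definable.
\end{enumerate}
\end{lem}

Semilinear sets are effectively definable in Presburger arithmetic, which is
decidable~\cite{GS66}. So every boundedness statement below about additive
functions is decidable, and a bound can be computed when one exists.

We shall also compare two futures of one prefix. A \emph{pair} consists of two
well-nested words $x,x'$, possibly marked, and a time $t$ up to which they
coincide.

\begin{lem}\label{lem:pairs}
Pairs can be encoded as instances in such a way that definable properties and
additive functions of $x$, or of $x'$, remain definable and additive. If a set
of pairs is definable, then so is its projection that forgets $x'$.
\end{lem}

Both lemmas are routine and are proved in Appendix~\ref{sec:app}.

\section{Function spaces and the lengths of their registers}
\label{sec:spaces}

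This section develops the tool common to both theorems.
Section~\ref{sec:shapes} describes how a region of the input acts on the output.
Section~\ref{sec:replace} shows how to change this action by a small amount, and
Section~\ref{sec:defects} draws two consequences about periodicity.

\subsection{Regions (or linear functions on registers)}
\label{sec:shapes}

\begin{defi}
A \emph{region} of $x$ is a set $R=X\setminus Y$, where $Y\subseteq X$ are
factors and $Y$ may be empty. If $X$ carries $z_1yz_2$, with $y$ on $Y$, the
\emph{content} of $R$ is the well-nested word $z=z_1\square z_2$. Here $\square$
is a fresh internal letter. Words of this form are \emph{contexts}.
\end{defi}

Fix a quantifier rank $\rho$. The \emph{pointed type} of a position
$i\ne\square$ of a context $z$ is the rank-$\rho$ MSO theory of $(z,i)$. The
\emph{type} of $z$ is its theory of rank $\rho+1$. There are finitely many
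types, each is definable, and the type of $z$ determines which pointed types
occur in it. Let $\#z$ be the vector that counts the positions of each pointed
type. A \emph{replacement} substitutes for the content of a region another
context of the same type.

In the terms of~\cite{NNP20}, the next lemma says that the type of $z$ fixes the
shape of the function denoted by $z$, and that $\#z$ gives the lengths of the
strings attached to that shape.

\begin{lem}\label{lem:shape}
Let $F$ be a presentation of $f$ with $k$ copies and $\Phi$ a finite set of
formulas with first-order free variables. Let $\rho$ bound the ranks of all
these formulas. Suppose that $x'$ is obtained from $x\in\dom(f)$ by replacing
the content $z$ of a region $R$ with $z'$. Call a letter \emph{inner} if its
origin is in the region, and \emph{outer} otherwise. Then $x'\in\dom(f)$, and:
\begin{enumerate}
\item formulas of $\Phi$ with parameters outside $R$ keep their truth values,
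  and $f(x)$ and $f(x')$ have the same outer letters, with the same labels and
  order;
\item each gap left by the outer letters, including those at the two ends, is
  empty in $f(x)$ if and only if it is empty in $f(x')$;
\item for each outer letter $a$ there is a linear form $\varphi$, with
  coefficients in $\{0,\dots,k\}$, such that the number of inner letters before
  $a$ is $\varphi(\#z)$ in $f(x)$ and $\varphi(\#z')$ in $f(x')$.
\end{enumerate}
\end{lem}
\begin{proof}
No matching edge joins $R$ to its complement. The order between a position of
$R$ and a given outside position depends only on the side of $\square$ on which
the former lies. The Feferman--Vaught composition theorem~\cite{Mak04} therefore
applies. Fix the complement of $R$ and the parameters in it. A formula of rank
$\rho$ with no parameter in $R$ then depends on $z$ only through its type. One
with a single parameter in $R$ depends only on the pointed type of that
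parameter. The first statement gives $x'\in\dom(f)$ and~(1).

By the second, whether a pair $(i,\kappa)$ with $i\in R$ is a letter, and the
gap in which it falls, depend only on $\kappa$ and the pointed type of $i$. As
$z$ and $z'$ realize the same pointed types, (2) follows. For~(3), let the
coefficient of a pointed type be the number of copies $\kappa$ that give a
letter before $a$.
\end{proof}

When several presentations are considered together, we take $\rho$ large enough
for all of them and for $\Phi$. Our replacements will avoid a set $P$ of input
positions. To \emph{protect} a letter is to put its origin in $P$. By (1) and
(2), a segment of protected letters remains a segment with the same labels, and
remains a suffix if it was one.

\subsection{The replacement lemma}
\label{sec:replace}

We need one elementary fact, also proved in Appendix~\ref{sec:app}.

\begin{lem}\label{lem:cut}
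If $|P|\le s$, every factor is the disjoint union of at most $5s+1$ parts, each
of which is a single position or a region disjoint from $P$.
\end{lem}

\begin{lem}[Replacement]\label{lem:replace}
Let $F$ and $G$ be presentations of $f$, possibly equal, and fix $\Phi$. One can
compute $B\ge1$ such that for every $s$ there is $N$ with the following
property.

Let $x\in\dom(f)$ and $|P|\le s$. Let $a$ be a protected letter of $F$, of index
$d_a$, and $b$ a protected letter of $G$, of index $d_b$. Suppose that some
factor $X$ satisfies
\[ \bigl|\,\bef{X^F}{d_a}-\bef{X^G}{d_b}\,\bigr|>N. \]
Then some replacement of a region disjoint from $P$ changes $d_a-d_b$ by an
amount $\delta$ with $0<|\delta|\le B$.
\end{lem}
\begin{proof}
Let $k$ bound the numbers of copies. For each type and each linear form $\psi$
with coefficients in $\{-k,\dots,k\}$, consider the set of values $\psi(\#z)$,
for $z$ of that type. This gives finitely many subsets of $\mathbb Z$. By
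Lemma~\ref{lem:counting}, each is a computable finite union of points and
arithmetic progressions. Choose $B\ge k$ so that the finite ones lie in
$[-B,B]$, and every element of an infinite one is within distance $B$ of another
element of the same set. Put $N=(5s+1)B$.

Cut $X$ as in Lemma~\ref{lem:cut}. The difference in the statement is the sum of
the contributions of the parts, and a single position contributes at most $k$ in
absolute value. So some region disjoint from $P$ contributes more than $B$ in
absolute value. By Lemma~\ref{lem:shape}(3), its contribution is $\psi(\#z)$ for
one of the forms above, and the corresponding set of values is infinite. Pick
$z'$ of the same type with $0<|\psi(\#z')-\psi(\#z)|\le B$. The outer letters
before $a$ and $b$ are unchanged, so this is the change in $d_a-d_b$.
\end{proof}

It matters that $B$ does not depend on $s$: the segments that we protect will be
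longer than $B!$.

\subsection{Defects (or where periodicity stops)}
\label{sec:defects}

\begin{defi}
An index $d$ of a string $y$ is a \emph{$\Pi$-defect} if $d+\Pi>|y|$ or
$y[d]\ne y[d+\Pi]$. An index $d$ of $f(x)$ is \emph{$N$-deep} for a factor $X$
if $\bef{X}{d}>N$ and $\aft{X}{d}>N$.
\end{defi}

For a fixed $\Pi$, being a $\Pi$-defect is a definable property of letters. The
first consequence of Lemma~\ref{lem:replace} is that all presentations look
alike from a defect.

\begin{lem}\label{lem:weight}
Let $F$ and $G$ be presentations of $f$, and let $\Pi\ge1$. There are a multiple
$\Pi'$ of $\Pi$ and a constant $N$ such that, for every $x\in\dom(f)$, factor
$X$ and $\Pi'$-defect $d$ of $f(x)$,
\[ \bigl|\bef{X^F}{d}-\bef{X^G}{d}\bigr|\le N
   \qquad\text{and}\qquad \bigl|\ell^F(X)-\ell^G(X)\bigr|\le N. \]
If moreover $G$ comes from a VPT and $d$ is $2N$-deep for $X$ in $F$, then
$d-\bef{X^F}{d}$ is within $N$ of the number of letters that $G$ prints before
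$X$.
\end{lem}
\begin{proof}
Take $B$ from Lemma~\ref{lem:replace}, put $\Pi'=\Pi\cdot B!$, and take $N$ for
$s=2\Pi'+2$. Suppose that the first inequality fails. Let $U$ be the segment of
$f(x)$ from index $d$ to index $\min(d+\Pi',|f(x)|)$, and protect its letters in
both presentations. Lemma~\ref{lem:replace}, applied to the first letter of $U$,
gives an input $x'$. The two presentations place $U$ in the same string $f(x')$
at starting indices that differ by $\delta$, where $0<|\delta|\le B$.

If $d+\Pi'>|f(x)|$, both occurrences are suffixes, so $\delta=0$, a
contradiction. Otherwise $U$ has length $\Pi'+1$ and is $|\delta|$-periodic.
Since $\delta$ divides $\Pi'$, its first and last letters are equal, so $d$ is
not a defect. This proves the first inequality. The second is the case
$d=|f(x)|$, and is trivial when $f(x)$ is empty.

For the last claim, the two inequalities give $\bef{X^G}{d}>0$ and
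$\aft{X^G}{d}>0$. The letters of $X$ in $G$ are consecutive. Hence
$d-\bef{X^G}{d}$ is the number of letters printed before $X$.
\end{proof}

The period $\Pi'$ depends on $G$, which will be the unknown transducer. The
second consequence lets us work with a period computed from $F$ alone.

\begin{lem}\label{lem:break}
Given $F$ and $\Phi$, one can compute $\Pi$ such that, for every multiple $\Pi'$
of $\Pi$ and every $s$, there is $N$ with the following property.

Let $|P|\le s$, and take one or two segments of $f(x)$ that have protected
endpoints, are longer than $N$, and are not $\Pi$-periodic. Then replacements
disjoint from $P$ produce an input on which none of the segments with these
endpoints is $\Pi'$-periodic.
\end{lem}
\begin{proof}
Take $B$ from Lemma~\ref{lem:replace} with $G=F$, and put $\Pi=B!$. Consider one
segment, of length at least $2\Pi'$. We may assume that it is $\Pi'$-periodic.
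By the theorem of Fine and Wilf~\cite{FW65}, its least period divides $\Pi'$. So
it is a prefix of $\theta^\omega$ for a primitive word $\theta$ whose length
divides $\Pi'$. This length does not divide $\Pi$, hence $|\theta|>B$.

Protect the first $\Pi'$ and the last $\Pi'$ letters of the segment. If the
segment is long enough, Lemma~\ref{lem:replace}, applied to its endpoints and to
$X=x$, changes its length by $\delta$ with $0<|\delta|\le B$. Were the new
segment $\Pi'$-periodic, it would again be a prefix of $\theta^\omega$. Its last
$\Pi'$ letters would then occur in $\theta^\omega$ at two places at distance
$|\delta|<|\theta|$. This contradicts the primitivity of $\theta$.

For two segments, let $N_2$ be the threshold just obtained for $s+\Pi'+1$
protected positions. Treat the first segment while also protecting $N_2+1$
letters of the second, together with $\Pi+1$ consecutive letters that show it is
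not $\Pi$-periodic. Then treat the second segment, protecting only $P$ and
$\Pi'+1$ consecutive letters that show the first is not $\Pi'$-periodic.
\end{proof}

\section{One-way definability}
\label{sec:oneway}

We now establish our first theorem.

\oneway*

Section~\ref{sec:schedules} shows that, to build a VPT, it suffices to say how
many letters it has printed at each time. Section~\ref{sec:orderly} gives two
necessary conditions on a presentation. Section~\ref{sec:build} shows that they
are sufficient, and Section~\ref{sec:proof1} assembles the algorithm.

\subsection{Schedules (or transducers described by lengths alone)}
\label{sec:schedules}

Fix a presentation of $f$ and a period $\Pi$. ``Defect'' means $\Pi$-defect. We
write $e(t)$ for $e(x,t)$ when $x$ is clear.

\begin{defi}
A \emph{schedule} is an additive function $e(x,t)$, for $x\in\dom(f)$ and $t$ a
time of $x$, such that:
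\begin{description}
\item[(S1)] $e(0)\approx0$ and $e(|x|)\approx|f(x)|$;
\item[(S2)] $e(t)\lesssim e(t')$ for $t\le t'$, and $e(t+1)\lesssim e(t)$;
\item[(S3)] the triples $(x,t,d)$, with $d$ a defect of $f(x)$, are covered by
  two definable sets, such that $d\lesssim e(t)$ on the first and
  $d\gtrsim e(t)$ on the second.
\end{description}
It is \emph{causal} if $e(x,t)$ depends only on the prefix of length $t$ and,
for some constant $K$, the strings $f(x)$ and $f(x')$ agree on their first
$e(x,t)-K$ letters whenever $x,x'\in\dom(f)$ share this prefix.
\end{defi}

\begin{lem}\label{lem:schedule}
From a schedule one can construct an unambiguous VPT for $f$. From a causal
schedule one can construct a deterministic one.
\end{lem}
\begin{proof}
Put $E(t)=\max\bigl(0,\ \max_{s\le t}e(s)-K\bigr)$. For $K$ large, $E$ is
nondecreasing, $E(0)=0$ and $E(t)\le|f(x)|$. By (S1) and (S2), $E\approx e$. The
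additive function $e(s)-e(t)$ is bounded above on $s\le t$, and $e$ is bounded
below. So $E-e$ is definable by Lemma~\ref{lem:counting}(2), and $E$ is
additive. The integers $E(t)-E(t-1)$ and $|f(x)|-E(|x|)$ are bounded, hence
definable.

Fix $n$, and suppose that $i=E(t)+n$ is an index of $f(x)$. Move from $i$ in
steps of $\Pi$ until a defect is met. This shows that $f(x)[i]$ is the label of
the least defect $d\ge i$ with $d\equiv i\pmod\Pi$. By (S3) and
Lemma~\ref{lem:counting}(2), both conditions on $d$ are definable. So $f(x)[i]$
is a definable function of $(x,t)$.

Let $y_t$ be the segment of $f(x)$ with indices in $(E(t-1),E(t)]$, and let
$y_\dashv$ be the suffix after index $E(|x|)$. These strings take finitely many
values, are definable, and satisfy $f(x)=y_1\cdots y_{|x|}\,y_\dashv$. A
deterministic visibly pushdown automaton recognizes the inputs annotated with
them. Guessing and printing the annotation gives an unambiguous VPT.

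Now suppose that $e$ is causal, with $K$ at least its constant. Then $E(t)$ and
the first $E(t)$ letters of $f(x)$ depend only on the prefix of length $t$.
Hence so does $y_t$. The prefixes that give a fixed value of $y_t$ form a
visibly pushdown language: mark $t$, take the prefixes that end at the mark, and
erase the mark. Run deterministic automata for these languages, and for the
level sets of $y_\dashv$ in $\dom(f)$, in parallel. The state reached after each
letter determines what to print.
\end{proof}

\subsection{Two necessary conditions}
\label{sec:orderly}

For the rest of Section~\ref{sec:oneway}, $F$ is a presentation of $f$ with $k$
copies. Let $\Phi$ consist of the formula saying that two positions are the
endpoints of a factor, and let $\Pi$ be given by Lemma~\ref{lem:break}.

\begin{defi}\label{def:orderly}
$F$ is \emph{$\Pi$-orderly} if there is a constant $C$ such that, on every
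input:
\begin{description}
\item[(O1)] if a factor $X$ lies entirely before a factor $Y$, and $d$ is a
  $\Pi$-defect, then $\bef{Y}{d}\le C$ or $\aft{X}{d}\le C$;
\item[(O2)] if two $\Pi$-defects $d<d'$ are $C$-deep for a factor $X$, then at
  most $C$ letters with index in $(d,d']$ have their origin outside $X$.
\end{description}
\end{defi}

Thus, seen from the defects, factors are printed in order and in one piece. Both
conditions remain true when $C$ is increased.

\begin{prop}\label{prop:necessary}
If a functional VPT computes $f$, then $F$ is $\Pi$-orderly.
\end{prop}
\begin{proof}
Let $G$ be the presentation given by the VPT, and take $\Pi'$ and $N$ from
Lemma~\ref{lem:weight}. We first show that $F$ is $\Pi'$-orderly with constant
$2N$. Let $d$ be a $\Pi'$-defect, and let $X$ lie before $Y$. If
$\bef{Y^F}{d}>2N$, then $\bef{Y^G}{d}>0$. So $\aft{X^G}{d}=0$, and
$\aft{X^F}{d}\le2N$. This is (O1). The number of letters bounded in (O2) is
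$(d'-\bef{X^F}{d'})-(d-\bef{X^F}{d})$, which is at most $2N$ by the last claim
of Lemma~\ref{lem:weight}.

We now pass from $\Pi'$ to $\Pi$. Put $n=2N+1$. All letters below are those of
$F$, and the endpoints of $X$ and $Y$ are put in $P$, so that replacements keep
them factors.

Suppose that (O1) fails for $\Pi$ with a very large $C$, at $X,Y,d$. Protect the
first $n$ letters of $Y$ and the last $n$ letters of $X$. The segment from the
$n$-th letter of $Y$ to the $n$-th last letter of $X$ contains the indices $d$
and $d+\Pi$, and its length tends to infinity with $C$. By
Lemma~\ref{lem:break}, we can make it not $\Pi'$-periodic. It then contains a
$\Pi'$-defect with $n$ letters of $Y$ at or before it and $n$ letters of $X$
after it. This contradicts (O1) for $\Pi'$.

Suppose that (O2) fails for $\Pi$ with a very large $C$, at $X,d,d'$. Among the
letters in $(d,d']$ with origin outside $X$, let $g_1,\dots,g_n$ be the $n$
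middle ones. Protect them, together with the first $n$ and the last $n$ letters
of $X$. Consider the segment from the $n$-th letter of $X$ to $g_1$, and the
segment from $g_n$ to the $n$-th last letter of $X$. The former contains $d$ and
$d+\Pi$, and the latter contains $d'$ and $d'+\Pi$. Both lengths tend to
infinity with $C$. By Lemma~\ref{lem:break}, we can make neither segment
$\Pi'$-periodic. This yields $\Pi'$-defects $d_1<d_2$, both $2N$-deep for $X$,
with $g_1,\dots,g_n$ in $(d_1,d_2]$. This contradicts (O2) for $\Pi'$.
\end{proof}

\subsection{A schedule for orderly presentations}
\label{sec:build}

\begin{prop}\label{prop:sufficient}
If $F$ is $\Pi$-orderly, one can construct a schedule.
\end{prop}
\begin{proof}
Take $C$ as in Definition~\ref{def:orderly}. Call a level \emph{pinned} if it is
the whole input or has a $C$-deep defect. A level that contains a pinned level
is pinned. For a pinned level $X\ne x$, let $A(X)$ be the value of
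$d-\bef{X}{d}$ at its first $C$-deep defect. Put $A(x)=0$.

The quantity $d-\bef{X}{d}$ counts the letters from outside $X$ among the first
$d$, so it is nondecreasing in $d$. With (O2), this gives, for a pinned level
$X$ and a defect $d$:
\begin{align}
 d&\approx A(X)+\bef{X}{d} &&\text{if $X=x$ or $d$ is $C$-deep for $X$;}
   \label{eq:deep}\\
 d&\le A(X)+C &&\text{if $X\ne x$ and $\bef{X}{d}\le C$;}\label{eq:early}\\
 d&\ge A(X)+\ell(X)-C &&\text{if $X\ne x$ and $\aft{X}{d}\le C$.}
   \label{eq:late}
\end{align}
If the pinned levels at time $t$ are $X_0,\dots,X_j$, define
\[ e(t)=A(X_j)+\sum_{i=j}^{h}\ell(w_i). \]
This function is additive and satisfies (S1).

\smallskip\noindent\emph{Proof of (S2).}
Write a pinned level as a concatenation of factors $X=YMZ$, where $M$ starts
with a call and ends with the matching return. Suppose that $X'\subseteq M$ is a
pinned level, with first $C$-deep defect $d$. Then $d$ is $C$-deep for $M$ and
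for $X$. By (O1), $\aft{Y}{d}\le C$ and $\bef{Z}{d}\le C$.
So~\eqref{eq:deep} gives
\begin{equation}\label{eq:nested}
 A(X')=d-\bef{X'}{d}\approx A(X)+\ell(Y)+\bef{(M\setminus X')}{d}.
\end{equation}
The last term lies between $0$ and $\ell(M)-\ell(X')$. It follows that every
time $t$ strictly inside $M$ satisfies
\begin{equation}\label{eq:inside}
 A(X)+\ell(Y)\lesssim e(t)\lesssim A(X)+\ell(YM).
\end{equation}
Indeed, if $X$ is the innermost pinned level at $t$, this holds by definition.
Otherwise, apply~\eqref{eq:nested} to the innermost pinned level $X'$, for which
$A(X')\le e(t)\le A(X')+\ell(X')$.

Let $t\le t'$, and let $X$ be the innermost level common to both times. If $X$
is not pinned, the two times have the same innermost pinned level. The set of
positions counted in the sum only grows from $t$ to $t'$, so $e(t)\le e(t')$. If
$X$ is pinned, some factor $Y$ that is a prefix of $X$ ends at a time in
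$[t,t']$. Then~\eqref{eq:inside} gives
$e(t)\lesssim A(X)+\ell(Y)\lesssim e(t')$.

A step that neither enters nor leaves a pinned level increases $e$ by at most
$2k$. For a step that does, apply~\eqref{eq:nested} with $M\setminus X'$ reduced
to a call and its return. It shows that $e$ changes by a bounded amount.

\smallskip\noindent\emph{Proof of (S3).}
Write $X=X_j$ as $YMZ$, where $Y=w_j$, and $M=c_{j+1}X_{j+1}r_{j+1}$ if $j<h$
and $M$ is empty otherwise. Then
\[ A(X)+\ell(Y)\le e(t)\le A(X)+\ell(YM). \]
Let $d$ be a defect. In case~\eqref{eq:early} we have $d\lesssim e(t)$, and in
case~\eqref{eq:late} we have $d\gtrsim e(t)$. In the remaining
case~\eqref{eq:deep} applies. Put $C_1=C+2k$. As $X_{j+1}$, if it exists, is not
pinned, $d$ is not $C_1$-deep for $M$. Together with (O1) for $(Y,M)$, $(Y,Z)$
and $(M,Z)$, this implies
\[ \bef{(MZ)}{d}\le2C_1\qquad\text{or}\qquad\aft{(YM)}{d}\le2C_1. \]
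The first alternative gives $d\lesssim A(X)+\ell(Y)\le e(t)$. The second gives
$d\gtrsim A(X)+\ell(YM)\ge e(t)$. All these case distinctions are definable.
\end{proof}

\subsection{Proof of the main result on one-way definability}
\label{sec:proof1}

By Proposition~\ref{prop:necessary}, Proposition~\ref{prop:sufficient} and
Lemma~\ref{lem:schedule}, in this order,
\[ \text{functional VPT}\ \Rightarrow\ \text{$F$ is $\Pi$-orderly}\
   \Rightarrow\ \text{schedule}\ \Rightarrow\ \text{unambiguous VPT}, \]
and the last two implications are effective. The period $\Pi$ is computable. The
quantities in (O1) and (O2) are additive on the definable set of instances with
the factors and defects marked. By Lemma~\ref{lem:counting}(1), the existence of
$C$ is a sentence of Presburger arithmetic. This proves
Theorem~\ref{thm:oneway}.\qed

\section{Determinization}
\label{sec:det}

We turn to the second theorem.

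\determ*

By Theorem~\ref{thm:oneway}, we may assume that $f$ is given by an unambiguous
VPT $T$, which serves as our presentation. Section~\ref{sec:rigid} finds the
calls at which the timing of the output is forced. Section~\ref{sec:lazy}
defines a schedule that postpones output at all other calls.
Section~\ref{sec:complete} shows that this schedule works whenever any
deterministic VPT does, and Section~\ref{sec:proof2} concludes.

Let $\Phi$ express that two positions delimit a factor, and which states the
accepting run has before and after a position. Let $\Pi$ be given by
Lemma~\ref{lem:break} for $T$ and $\Phi$. A \emph{completion} of a prefix is a
word of $\dom(f)$ that extends it. We write $\ell_x$ for $\ell$ on input $x$,
and $\tau(x,t)$ for the number of letters with origin at most $t$.

\subsection{Rigid and loose levels}
\label{sec:rigid}

The \emph{signature} of a level $X_i$, for $i\ge1$, is the pair of states of the
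accepting run at its two ends. If we substitute for $X_i$ a level of another
input with the same signature, we obtain an accepting run. By unambiguity, it is
\emph{the} run on the new input.

\begin{defi}
A signature is \emph{rigid} if, for every $N$, some level with this signature
has an $N$-deep defect. Otherwise it is \emph{loose}. A level is rigid or loose
according to its signature, and $X_0$ is rigid by convention.
\end{defi}

By Lemma~\ref{lem:counting}, we can compute the rigid signatures, and a constant
$C\ge\Pi$ such that no loose level has a $C$-deep defect. The letters of a level
are consecutive, so a $\Pi$-deep defect depends only on the output of that
level. Substitution therefore shows that a level containing a rigid level is
rigid.

\begin{lem}\label{lem:forced}
Suppose that a deterministic VPT $D$ computes $f$, and let $e_D(u)$ be the
length of its output on a prefix $u$. If the level $X_i$ of $x$ is rigid, then
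$\tau(x,|u_i|)\approx e_D(u_i)$.
\end{lem}
\begin{proof}
The case $i=0$ is trivial. Take $\Pi'$ and $N$ from Lemma~\ref{lem:weight} for
$T$ and $D$. Choose a level with the signature of $X_i$ and a very deep
$\Pi$-defect. Put its enclosing call and return in $P$, and protect its first
and last $2N+1$ letters. Apply Lemma~\ref{lem:break} to the segment from its
$(2N+1)$-th letter to its $(2N+1)$-th last letter. We obtain a level with the
same signature and a $2N$-deep $\Pi'$-defect $d$, such that $d+\Pi'$ is also the
index of one of its letters.

Substitute this level for $X_i$ in $x$. The defect persists, and the runs of $T$
and $D$ on $u_i$ are unchanged. The last claim of Lemma~\ref{lem:weight} now
gives $|\tau(x,|u_i|)-e_D(u_i)|\le N$.
\end{proof}

\subsection{The lazy schedule}
\label{sec:lazy}

A deterministic machine must be ready for every completion. Call $u_i$
\emph{anchored} if the level that it opens is rigid in \emph{some} completion of
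$u_i$. This is definable by Lemma~\ref{lem:pairs}. At any time, the anchored
prefixes are $u_0,\dots,u_j$ for some $j\le h$. We first ask that different
futures roughly agree on two lengths.
\begin{description}
\item[(D1)] $\ell_x(w)\approx\ell_{x'}(w)$ whenever $w$ is a factor lying in a
  common prefix of $x,x'\in\dom(f)$.
\item[(D2)] $\tau(x,|u|)\approx\tau(x',|u|)$ whenever the common prefix $u$ ends
  with a call that opens a rigid level in both $x$ and $x'$.
\end{description}

Assume (D1) and (D2). For an anchored $u_i$, let $n(u_i)$ be the least value of
$\tau(x',|u_i|)$ over the completions $x'$ in which its level is rigid. Let
$m_i$ be the least value of $\ell_{x'}(w_i)$ over all completions $x'$ of
$u_iw_i$.

We also need a constant $K_0$. Put $L=C+\Pi$. For states $p,q,p',q'$ and strings
$y,y'$ of length $L$, consider the well-nested words that have a run from $p$ to
$q$ with output beginning with $y$, and a run from $p'$ to $q'$ with output
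beginning with $y'$. The lengths of the outputs of the first runs form an
effectively semilinear set, by Lemma~\ref{lem:counting} applied to words
annotated with both runs. Let $K_0\ge L$ be an upper bound for those of these
finitely many sets that are finite.

\begin{defi}
The \emph{lazy schedule} is
\[ e(x,t)=n(u_j)+\sum_{i=j}^{h}\mu_i,\qquad\text{where}\quad
   \mu_i=\max(m_i-K_0,\,0) \]
and $u_j$ is the longest anchored prefix among $u_0,\dots,u_h$. The time $t$ is
\emph{anchored} if $j=h$.
\end{defi}

By construction, $e(x,t)$ depends only on the prefix of length $t$. By (D1), in
every completion $x$,
\begin{equation}\label{eq:mu}
 \mu_i\le\ell_x(w_i)\qquad\text{and}\qquad\mu_i\approx\ell_x(w_i).
\end{equation}
The name ``schedule'' is justified under one more condition. A last condition
gives causality.
\begin{description}
\item[(D3)] $e(t)\lesssim e(t')$ for all anchored times $t\le t'$.
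\item[(D4)] For some $K$, the strings $f(x)$ and $f(x')$ agree on their first
  $e(x,t)-K$ letters whenever $x$ and $x'$ share their prefix of length $t$.
\end{description}

\begin{prop}\label{prop:lazy}
Under \textup{(D1)} and \textup{(D2)}, the function $e$ is effectively additive.
If \textup{(D3)} also holds, $e$ is a schedule. If \textup{(D4)} holds as well,
this schedule is causal.
\end{prop}
\begin{proof}
\emph{Additivity.} The integer $m_i-\ell_x(w_i)$ is the minimum, over $x'$, of
the bounded additive function $\ell_{x'}(w_i)-\ell_x(w_i)$ on pairs. It is
therefore bounded and definable, by Lemmas~\ref{lem:counting}
and~\ref{lem:pairs}. So is $\mu_i-\ell_x(w_i)$. In the same way, (D2) shows that
$n(u_i)-\tau(x,|u_i|)$ is bounded and definable on those $x$ in which $X_i$ is
rigid.

Suppose that $u_{i+1}$ is anchored. Choose a completion $x'$ in which its level,
and hence the enclosing one, is rigid. Then $n(u_{i+1})-n(u_i)-m_i$ equals
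\[ \bigl(n(u_{i+1})-\tau(x',|u_{i+1}|)\bigr)-\bigl(n(u_i)-\tau(x',|u_i|)\bigr)
   -\bigl(m_i-\ell_{x'}(w_i)\bigr)+\ell_{x'}(c_{i+1}), \]
which is bounded and definable on $x'$. It depends only on $u_{i+1}$, so
Lemma~\ref{lem:pairs} makes it definable on every completion $x$. In particular,
\begin{equation}\label{eq:step}
 n(u_{i+1})-n(u_i)\approx\ell_x(w_i),
\end{equation}
with a definable error. As $n(u_0)=0$, we can telescope. We find that $e(x,t)$
is $\sum_{i\le h}\ell_x(w_i)$ plus one bounded definable term for each pending
call and one for $t$. Hence $e$ is additive.

\smallskip\noindent\emph{Proof of (S1) and (S2).}
Property (S1) follows from~\eqref{eq:mu}. A single step affects only the two
innermost levels, so~\eqref{eq:mu} and~\eqref{eq:step} give
$e(t+1)\approx e(t)$.

For a time $t$ that is not anchored, let $t^-$ be the time just before $c_{j+1}$
and $t^+$ the time just after $r_{j+1}$. Both are anchored. For an anchored $t$,
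put $t^-=t^+=t$. Clearly $e(t^-)\le e(t)$.

Let $t$ be not anchored and $t\le t'\le t^+$. The two times have the same $u_j$.
Let $i\ge j$ be the number of their innermost common level. The terms of $e$ for
the levels enclosing it are the same at both times. The factors $w_i,\dots,w_h$
of time $t$ are disjoint and all lie in the factor $w_i$ of time $t'$. So
\eqref{eq:mu} gives $e(t)\lesssim e(t')$. For all other pairs $t\le t'$ we have
$t^+\le t'^{-}$, and (D3) gives
\[ e(t)\lesssim e(t^+)\lesssim e(t'^{-})\le e(t'). \]

\smallskip\noindent\emph{Proof of (S3).}
If all levels at time $t$ are rigid in $x$, then $t$ is anchored, and
$e(t)\approx\tau(x,t)$ by (D2) and~\eqref{eq:mu}. We then classify a defect
according to whether its origin is at most $t$.

Otherwise, let $X_\lambda$ be the outermost loose level of $x$ at time $t$, and
put $\alpha=\tau(x,|u_\lambda|)$. The previous paragraph applies just before
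$c_\lambda$ and just after $r_\lambda$. So (S2) gives
\begin{equation}\label{eq:loose}
 \alpha\lesssim e(t)\lesssim\alpha+\ell_x(X_\lambda).
\end{equation}
No defect is $C$-deep for $X_\lambda$. Hence each defect $d$ satisfies
$d\le\alpha+C$ or $d\ge\alpha+\ell_x(X_\lambda)-C$, and both conditions are
definable. If $\ell_x(X_\lambda)\le C$, the same dichotomy holds trivially.
With~\eqref{eq:loose}, this proves (S3).

The last sentence of the proposition is the definition of causality.
\end{proof}

\subsection{Laziness loses nothing}
\label{sec:complete}

\begin{prop}\label{prop:complete}
If a deterministic VPT $D$ computes $f$, then \textup{(D1)--(D4)} hold.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:weight}, $\ell_x(w)\approx\ell^D(w)$. Up to the last string,
the right-hand side does not depend on what follows $w$. This gives (D1).
Lemma~\ref{lem:forced} gives (D2), and also $n(u_j)\approx e_D(u_j)$. Write
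$e_D(t)$ for the value of $e_D$ on the prefix of length $t$. We obtain
$e(t)\approx e_D(t)$ at every anchored time. As $e_D$ is nondecreasing, (D3)
follows. In particular, \eqref{eq:loose} is available.

For (D4), let $x$ and $x'$ share their prefix of length $t$. Their outputs agree
on the first $e_D(t)$ letters. If $\mu_i=0$ for all $i>j$, then
$e(t)=e(t^-)\approx e_D(t^-)\le e_D(t)$, and we are done. Otherwise, fix $i>j$
with $m_i>K_0$. Note that $e$ may now be far ahead of $D$.

Since $u_{j+1}$ is not anchored, the outermost loose level $X_\lambda$ of $x$
has $\lambda\le j+1\le i$. It contains $w_i$, so it has more than $L$ letters.
Put $\alpha=\tau(x,|u_\lambda|)$. Let $\xi$ be the infinite word that begins
with the first $\alpha+L$ letters of $f(x)$ and satisfies $\xi[d]=\xi[d+\Pi]$
for all $d>\alpha+C$. As $X_\lambda$ has no $C$-deep defect,
\begin{equation}\label{eq:xi}
 \text{$f(x)$ agrees with $\xi$ on its first $\alpha+\ell_x(X_\lambda)-C$
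   letters.}
\end{equation}
By~\eqref{eq:loose}, this covers all but boundedly many of the first $e(t)$
letters. Define $\xi'$ from $x'$ in the same way. It remains to show that
$\xi=\xi'$.

The runs on $x$ and $x'$ both print more than $K_0$ letters on $w_i$. By the
choice of $K_0$, there are well-nested words $\widetilde w$ such that:
\begin{itemize}
\item $T$ has two runs on $\widetilde w$ with the same pairs of end states as
  its two runs on $w_i$;
\item their outputs begin with the same $L$ letters as before;
\item the output of the first run is as long as we wish.
\end{itemize}
Substitute $\widetilde w$ for $w_i$ in both inputs, obtaining $\widetilde x$ and
$\widetilde x'$. The signature of $X_\lambda$ and the first $\alpha+L$ output
letters are unchanged. So~\eqref{eq:xi} holds for $\widetilde x$ with the same
$\xi$, and likewise for $\widetilde x'$ with the same $\xi'$.

Let the output on $\widetilde w$ grow. By Lemma~\ref{lem:weight}, both runs of
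$T$, and the run of $D$, print arbitrarily many letters on $\widetilde w$. Thus
$f(\widetilde x)$ and $f(\widetilde x')$ agree with $\xi$ and $\xi'$,
respectively, on arbitrarily long prefixes. They also agree with each other on
the arbitrarily long output that $D$ prints on the common prefix of the two
inputs. Hence $\xi=\xi'$.
\end{proof}

\begin{exa}\label{ex:again}
Return to Example~\ref{ex:three}. For $f_1$, all levels other than $X_0$ are
loose, and the lazy schedule stays at $0$ on $c^n$. For $f_2$ and $f_3$, take
transducers that, on the inputs whose output contains $\#$, print one letter per
tag. The symbol $\#$ makes the corresponding levels rigid, and the lazy schedule
reaches $n$ on $c^n$. This is harmless for $f_3$, whose outputs on all
completions begin with $a^n$. For $f_2$ it violates (D4).
\end{exa}

\subsection{Proof of the main result on determinization}
\label{sec:proof2}

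Run the algorithm of Theorem~\ref{thm:oneway}. If no functional VPT computes
$f$, then no deterministic one does. Otherwise we obtain $T$. By
Proposition~\ref{prop:complete}, Proposition~\ref{prop:lazy} and
Lemma~\ref{lem:schedule}, in this order,
\[ \text{deterministic VPT}\ \Rightarrow\ \text{(D1)--(D4)}\ \Rightarrow\
   \text{causal schedule}\ \Rightarrow\ \text{deterministic VPT}, \]
and the last two implications are effective. It remains to test the four
conditions in turn.

Conditions (D1) and (D2) bound additive functions on definable sets of pairs, so
they are decidable by Lemmas~\ref{lem:counting} and~\ref{lem:pairs}. If they
hold, we can construct the additive function $e$, and (D3) is decidable by
Lemma~\ref{lem:counting}.

If (D3) holds, then $e(x,t)\lesssim|f(x)|$ in every completion $x$. So (D4) can
fail only through mismatches. Consider the pairs with a marked letter of $f(x)$
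and a marked letter of $f(x')$ that have different labels. The triples formed by
their two indices and $e(x,t)$ make up an effectively semilinear set. Condition
(D4) says that $e(x,t)-d$ is bounded above on the triples whose two indices have
the same value $d$. This is a sentence of Presburger arithmetic, which proves
Theorem~\ref{thm:det}.\qed

\section{Conclusion \& further work}

We have decided when a regular function on well-nested words can be computed
with a stack alone, with or without nondeterminism. The description of function
spaces by finite shapes gave a way to perturb an input slightly. This showed
that the timing of the output is forced at its defects and reduced both problems
to questions about lengths. Some related questions remain unanswered.

\subsubsection*{Complexity}
Our procedures go through MSO formulas, and we claim no complexity bound. When
the input is a VPT, a direct analysis of (D1)--(D4) might locate the exact
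complexity of determinizability, and the size of the smallest deterministic
transducer.

\subsubsection*{Other inputs and outputs}
We assumed that the domain consists of well-nested words, and placed no nesting
constraint on the output. It would be interesting to treat infinite nested
words, and transducers whose output must be well-nested in step with their
input.

\appendix

\section{Proofs of Lemmas~\ref{lem:counting}, \ref{lem:pairs} and~\ref{lem:cut}}
\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:counting}]
Annotate each position of an instance with the marks and with the truth values
of the counted formulas. The annotation is unique, and the annotated instances
form a visibly pushdown language. Each additive function is a linear form in the
numbers of occurrences of the annotated letters. Parikh's theorem~\cite{Par66}
gives~(1).

For~(2), replace $g$ by $-g$ if necessary, so that it is bounded below. Encode
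annotated instances as binary trees, by first child and next sibling, with one
node for each internal letter or matched pair of tags. Take a deterministic
bottom-up automaton for the given set, in which every state occurs in some
accepting run. The value of $g$ is a sum of weights of nodes.

Let $\omega(q)$ be the least weight of a tree that evaluates to $q$. It exists
because $g$ is bounded below, and it is computable by Parikh's theorem. To a
node of weight $\gamma$, with state $q$ and with children in states
$q_1,\dots,q_r$, give the new weight
\[ \gamma+\omega(q_1)+\dots+\omega(q_r)-\omega(q)\ \ge\ 0. \]
The new weights are definable, and their sum is $g$ minus the value of $\omega$
at the root. Comparing a sum of nonnegative definable weights with a constant is
definable. Finally, MSO can count modulo a fixed integer along the order of
positions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
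Let $u$ be the common prefix, with $h$ pending calls. Write
\[ x=u\,v_hr_h\cdots v_1r_1v_0,\qquad x'=u\,v'_hr'_h\cdots v'_1r'_1v'_0, \]
where the $v_i$ and $v'_i$ are well-nested. Encode the pair as
\[ u\ v_h\overline{v'_h}\,(r_h,r'_h)\ \cdots\ v_1\overline{v'_1}\,(r_1,r'_1)\
   v_0\overline{v'_0}, \]
with the end of $u$ marked. Here the bar denotes a disjoint copy of the
alphabet, and each $(r_i,r'_i)$ is a single return. The valid encodings form a
definable set. Both $x$ and $x'$, with their order and matching, are definable
substructures, so formulas and counts relativize.

To project, simulate an automaton for the set of encodings and guess each
$r'_i$. In place of reading $\overline{v'_i}$, move from a state $p$ to any
state $q$ that is reachable from $p$ on a barred well-nested word. Such a word
leaves the stack unchanged, and the relation between $p$ and $q$ is computable.
\end{proof}

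\begin{proof}[Proof of Lemma~\ref{lem:cut}]
A factor disjoint from $P$ is a region. We show by induction that a factor $X$
with $s'\ge1$ positions in $P$ needs at most $5s'-1$ parts. An intersection of
factors is a factor, so there is a least factor $Y\subseteq X$ containing
$X\cap P$. The set $X\setminus Y$ is a region disjoint from $P$.

If $Y$ is one internal letter, two parts suffice. If $Y=cY'r$ with $c$ and $r$
matched, then $c$ or $r$ is in $P$ by minimality. We use $X\setminus Y$, $c$,
$r$ and the parts of $Y'$, which makes at most $3+\max(1,5s'-6)\le5s'-1$ parts.
Otherwise, $Y$ is the concatenation of two nonempty factors. By minimality both
meet $P$, say in $s_1$ and $s_2$ positions. We then use at most
$1+(5s_1-1)+(5s_2-1)=5s'-1$ parts.
\end{proof}

\end{document}
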